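# The gaps between the order statistics of a random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a random walk of $n$ steps seen from its order statistic of rank $k$, when $k$ and $n-k$ are large. For every recurrent walk whose steps have a density, we prove that consecutive gaps between order statistics are asymptotically independent exponential variables, up to one common random scale with explicit moments. No moment, symmetry or tail condition is needed, and the convergence holds in total variation at each individual rank. For steps of finite variance this proves the universality conjectured by Schehr and Majumdar, both at the edge and in the bulk. We also characterize the recurrent walks whose gaps have a limit law, find all such laws, and treat transient walks. The proofs rest on an exact formula obtained by extending the decomposition of a walk at its argmin to every rank.

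*AMS subject classification:* 60G50, 60G55, 60F05.

## 1. Introduction and main results

This paper concerns the fine structure of the set of points visited by a random walk. Let $S_0=0$ and $S_n=X_1+\dots+X_n$, where the steps are independent with common distribution $F$. We assume throughout that $F$ has no atoms. Write $M_{0,n}<\dots<M_{n,n}$ for the values $S_0,\dots,S_n$ in increasing order, and define the *gaps*
$$
D_{k,n}:=M_{k,n}-M_{k-1,n}\qquad\text{for }1\le k\le n .
$$
We put $m:=n-k$, fix $r\ge1$, and study the vector
$$
\mathbf D_{k,n}:=(D_{k+1,n},\dots,D_{k+r,n}).
$$

Rank $k=0$ corresponds to the walk seen from its minimum. Denisov's decomposition [6] splits the path there into two conditionally independent pieces. Pitman and Tang [10] used it to prove that the location of the minimum in a moving window is Markov. They later described the points just above the minimum [12], showing that for each fixed $k$,
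$$
(D_{1,n},\dots,D_{k,n})\ \text{ converges in law to some }\ (D_1,\dots,D_k)\ \text{ as }n\to\infty. \tag{1.1}
$$
This limit depends on $F$. The question is how much of that dependence survives when $k$ is large.

For Laplace steps of variance $\sigma^2$, Schehr and Majumdar [14] found that $\sqrt k\,D_k/\sigma$ has the limiting density
$$
4\Big[\sqrt{2/\pi}\,(1+2x^2)-x(4x^2+3)\,e^{2x^2}\operatorname{erfc}(\sqrt2\,x)\Big],\qquad x>0. \tag{1.2}
$$
They conjectured that the same limit arises for every symmetric step density with finite variance. Pitman and Tang [11] gave a probabilistic treatment of the Laplace walk. They identified (1.2) as the density of $\varepsilon_1/(2\chi_3)$, where $\varepsilon_1$ is standard exponential and $\chi_3$ is the length of an independent standard Gaussian vector in $\mathbb R^3$. The computation of [14] was extended to symmetrized gamma steps in [1], and to the Laplace walk with $k$ proportional to $n$ in [8], where universality was again predicted.

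Call $F$ *spread out* if some convolution power of $F$ has a nonzero absolutely continuous part. Every distribution with a density is spread out. Let $\boldsymbol\varepsilon=(\varepsilon_1,\dots,\varepsilon_r)$ be i.i.d. standard exponential variables, independent of all other variables. Let $\bar\Phi$ be the standard normal tail, and write $\xrightarrow{TV}$ for convergence of laws in total variation.

**Theorem 1.1.** *Let $F$ be spread out, with mean $0$ and variance $\sigma^2<\infty$. If $k,m\to\infty$ and $k/n\to a\in[0,1]$, then*
$$
\frac1\sigma\sqrt{\frac{km}{n}}\;\mathbf D_{k,n}\xrightarrow{TV}\frac{\boldsymbol\varepsilon}{2Y_a},
$$
*where $Y_a$ has density*
$$
y\,\frac{d^2}{dy^2}\Big[4\,\bar\Phi(y\sqrt a)\,\bar\Phi(y\sqrt{1-a})\Big],\qquad y>0. \tag{1.3}
$$
*In particular $Y_0\overset{d}{=}\chi_3$, and $\sqrt k\,D_k/\sigma\xrightarrow{TV}\varepsilon_1/(2\chi_3)$.*

The exponential variables in Theorem 1.1 do not come from the central limit theorem. Our main result shows that recurrence alone produces them. Put $u_t:=\mathbb P(0<S_t\le1)$, define a measure on the quadrant by
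$$
\nu\{(i,j)\}:=\frac{u_{i+j}}{i+j}\qquad\text{for integers } i\ge0,\ j\ge1, \tag{1.4}
$$
and let $\nu_p(k,m):=\nu^{*p}([0,k]\times[0,m])$.

**Theorem 1.2.** *Let $k\to\infty$ and $m\to\infty$, at arbitrary rates.*

1. *Suppose that $S$ is transient. Let $\hat S$ be an independent copy of $-S$, and let $0<y_1<y_2<\cdots$ be the positive values taken by $S$ or $\hat S$. Then*
$$
\mathbf D_{k,n}\xrightarrow{TV}(y_1,\ y_2-y_1,\ \dots,\ y_r-y_{r-1}).
$$

2. *Suppose that $S$ is recurrent and $F$ is spread out. Every sequence $(k,m)$ has a subsequence along which the limits $\rho_p:=\lim\nu_p(k,m)/\nu_1(k,m)^p$ exist for all $p\ge1$. Along any sequence for which they exist,*
$$
\nu_1(k,m)\,\mathbf D_{k,n}\xrightarrow{TV}\frac{\boldsymbol\varepsilon}{\Lambda},
$$
*where $\Lambda>0$ a.s. and the law of $\Lambda$ is determined by $\mathbb E\Lambda^p=(p+1)!\,\rho_p$. Consequently, along the whole sequence,*
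$$
\frac{\mathbf D_{k,n}}{D_{k+1,n}+\dots+D_{k+r,n}}\xrightarrow{TV}\text{the uniform law on the simplex.}
$$

Some smoothness is needed in part (2). Section 4.3 exhibits a bounded, symmetric, atomless step distribution for which Theorem 1.1 fails.

We can also decide when passing to subsequences is unnecessary. Let
$$
V(k):=\sum_{t\ge1}u_t\min\Big(1,\frac{k+1}{t}\Big). \tag{1.5}
$$
For $0<\beta<1$, let $\pi_\beta$ be the measure on $[0,\infty)^2$ with density $\beta(1-\beta)(s+t)^{\beta-2}$. Let $\pi_0$ be the unit mass at the origin.

**Theorem 1.3.** *Let $S$ be recurrent and $F$ spread out. The following are equivalent.*

- *(i) There are constants $c_k>0$ such that $c_kD_{k+1}$ converges in law to a finite limit that is not identically zero.*
- *(ii) $V$ is regularly varying at infinity.*

*In that case the index $\beta$ of $V$ lies in $[0,\frac12]$. If $k\to\infty$ and $m/k\to b\in(0,\infty]$, then*
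$$
V(k)\,\mathbf D_{k,n}\xrightarrow{TV}\frac{\boldsymbol\varepsilon}{\Lambda_{\beta,b}},\qquad
\mathbb E\Lambda_{\beta,b}^p=(p+1)!\;\pi_\beta^{*p}\big([0,1]\times[0,b]\big). \tag{1.6}
$$
*For $b=\infty$ these moments equal $(p+1)!\,\Gamma(1+\beta)^p/\Gamma(1+p\beta)$, and (1.6) also holds with $(D_{k+1},\dots,D_{k+r})$ in place of $\mathbf D_{k,n}$.*

Table 1 lists the main examples. In its second row, $S_t/a_t$ converges to a stable law with density $f$.

| Steps | $\beta$ | $V(k)\sim$ | Limit of $\mathbb P(V(k)D_{k+1}>y)$ |
|---|---|---|---|
| centered, variance $\sigma^2$ | $\frac12$ | $\frac2\sigma\sqrt{2k/\pi}$ | $\mathbb E\exp(-\sqrt{\pi/2}\;y\chi_3)$ |
| centered, attracted to a stable law of index $\alpha\in(1,2]$ | $1-\frac1\alpha$ | $\frac\alpha\beta f(0)\,k/a_k$ | $\sum_{p\ge0}\frac{(p+1)(-\Gamma(1+\beta)y)^p}{\Gamma(1+p\beta)}$ |
| standard Cauchy | $0$ | $\pi^{-1}\log k$ | $(1+y)^{-2}$ |

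*Table 1. Scales and limit laws of the gaps.*

The closest earlier work is that of De Bruyne, Majumdar and Schehr [5]. For symmetric step densities whose Fourier transform behaves like $1-|q|^\alpha$ near zero, they gave an exact expression for the law of one gap. For $\alpha>1$, a scaling analysis of generating functions, in the manner of the physics literature, led them to a limit law for $D_k$ in terms of Mittag-Leffler functions. For symmetric steps, the first two rows of Table 1 were therefore anticipated in [14, 5]. To our knowledge they had not been proved for general steps, and Theorem 1.2 and the equivalence in Theorem 1.3 are new. We do not treat the atypically large gaps that are also discussed in [14, 5].

The difficulty is to work at one prescribed rank. A given point of the walk has rank $k$ with small probability, so weak limit theorems only control averages over $k$. We avoid this problem with an exact formula, Theorem 3.4. It writes each factorial moment measure at rank $k$ as a partial sum of the coefficients of a power series, and these coefficients can be estimated in an $\ell^1$ norm. The formula combines Kac's moment method with the Wiener–Hopf factorization behind the identities of Pollaczek [13] and Wendel [17]. The implication (i)$\Rightarrow$(ii) in Theorem 1.3 adapts an argument of Darling and Kac [4].

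**Organization of the paper:**

- Section 2 collects estimates for random walks and a lemma on point processes.
- Section 3 decomposes the walk at an order statistic and derives the exact formula.
- Section 4 proves Theorem 1.2.
- Section 5 identifies the limit laws and proves Theorems 1.3 and 1.1.

## 2. Background and tools

Section 2.1 deals with the probability that the walk lies in a small set. Section 2.2 explains how to pass from factorial moments to total variation.

### 2.1. Local estimates for random walks

Since $F$ is not degenerate, the concentration inequality [9, Chapter 2] gives $\sup_y\mathbb P(y\le S_t\le y+x)\le C_x t^{-1/2}$ for every $x>0$. As $F$ has no atoms, dominated convergence shows that
$$
\kappa(x):=2\sum_{t\ge1}\frac{\mathbb P(|S_t|\le x)}{t}<\infty,\qquad \lim_{x\downarrow0}\kappa(x)=0. \tag{2.1}
$$
If $S$ is transient, then $\sum_t\mathbb P(|S_t|\le x)<\infty$ for all $x$. If $S$ is recurrent, then, being nonlattice, it visits every open interval infinitely often, so that $\sum_tu_t=\infty$. See [7, Chapter 9].

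If $S_t/a_t$ converges in law to a stable law with density $f$, then Stone's local limit theorem [15] gives
$$
a_tu_t\to f(0). \tag{2.2}
$$

In the absence of such a hypothesis we use the following ratio estimate. The binomial argument in its proof goes back to Chung and Erdős [3]; see also Stone [16].

**Lemma 2.1.** *Let $F$ be spread out and let $\delta>0$. There are $C,c>0$ such that, for all $t\ge1$ and $0<x\le1$, the total variation of $F^{*t}-u_t\,\mathrm{Leb}$ on $[-x,x]$ is at most $\delta xu_t+Ce^{-ct}$.*

*Proof.* Some convolution power of $F$ dominates a nonzero bounded density. The convolution square of that density is continuous, so higher powers are bounded below on intervals as long as we please. Hence there are $n_0$, $\epsilon\in(0,1)$ and a uniform law $\mathcal U$ on a unit interval such that
$$
F^{*n_0}\ge\epsilon\;\mathcal U*\tfrac12(\delta_0+\delta_d)\qquad\text{for all }|d|\le1 .
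$$
Splitting each block of $n_0$ steps accordingly, we can write $S_t\overset d=Y+dZ$. Here there is a binomial$(\lfloor t/n_0\rfloor,\epsilon)$ variable $N$ such that, given $N$, the variable $Z$ is binomial$(N,\frac12)$ and independent of $Y$.

Fix $\delta'\in(0,1)$. For $j<N$ we have $\mathbb P(Z=j\mid N)=\frac{j+1}{N-j}\,\mathbb P(Z=j+1\mid N)$. So for every Borel set $E$,
$$
\mathbb P(S_t+d\in E)\le(1+\delta')\,\mathbb P(S_t\in E)+e_t,\qquad e_t:=\mathbb P\big(Z+1>(1+\delta')(N-Z)\big). \tag{2.3}
$$
The number $e_t$ depends on neither $d$ nor $E$, and it decays exponentially in $t$ by Hoeffding's inequality.

Now let $E\subset[-1,1]$ and $J=(0,1]$. By Fubini's theorem,
$$
\int_JF^{*t}(E+d)\,\mathrm dd=\int_EF^{*t}(J+d)\,\mathrm dd .
$$
By (2.3), used for both $d$ and $-d$, the left integrand is comparable with $F^{*t}(E)$ and the right integrand is comparable with $u_t$. This gives
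$$
\big|F^{*t}(E)-u_t|E|\big|\le\big((1+\delta')^2-1\big)\,u_t|E|+C'e_t
$$
with an absolute constant $C'$. Apply this to the two sets of a Hahn decomposition of $[-x,x]$, and take $\delta'$ small. ∎

### 2.2. Factorial moments of point processes

For a finite simple point process $\xi$ on an interval $W$, let $\xi^{(p)}$ be the counting measure of ordered $p$-tuples of distinct points of $\xi$. Its expectation $\alpha_p$ is the $p$th *factorial moment measure*.

**Lemma 2.2.** *Let $\xi_n$ and $\xi$ be finite simple point processes on $W$, with factorial moment measures $\alpha^n_p$ and $\alpha_p$. Suppose that $\alpha_p^n\to\alpha_p$ in total variation for each $p$, and that $\alpha^n_p(W^p)\le C^{p+1}p!$ for all $n$ and $p$. Then $\xi_n\xrightarrow{TV}\xi$.*

*Proof.* Let $N_n$ and $N$ be the numbers of points. Fix $p\ge0$ and Borel sets $E_n\subset W^p$, and put
$$
\phi_n(s):=\mathbb E\big[(1-s)^{N_n-p}\xi_n^{(p)}(E_n)\big]-\mathbb E\big[(1-s)^{N-p}\xi^{(p)}(E_n)\big].
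$$
On the disc $|1-s|<1$, the functions $\phi_n$ are holomorphic and bounded by $2C^{p+1}p!$. On the disc $|s|<1/(2C)$, the binomial theorem gives
$$
\phi_n(s)=\sum_{j\ge0}\frac{(-s)^j}{j!}\,(\alpha^n_{p+j}-\alpha_{p+j})(E_n\times W^j),
$$
which tends to zero uniformly by dominated convergence. The union of the two discs is connected, so Vitali's theorem yields $\phi_n(1)\to0$. That is,
$$
\mathbb E\big[\xi_n^{(p)}(E_n);\,N_n=p\big]-\mathbb E\big[\xi^{(p)}(E_n);\,N=p\big]\to0 .
$$
Since the sets $E_n$ were arbitrary, the laws restricted to configurations of $p$ points converge in total variation. This holds for every $p$, and $N<\infty$ a.s., which proves the lemma. ∎

## 3. The walk seen from an order statistic

Define a point process on $(0,\infty)$ by
$$
\xi_{k,n}:=\sum_{k<j\le n}\delta_{M_{j,n}-M_{k,n}} .
$$
Its first $r$ spacings form the vector $\mathbf D_{k,n}$. In Section 3.1 we cut the path at $M_{k,n}$. In Section 3.2 we compute the Green kernel of the resulting pieces, and in Section 3.3 we deduce the factorial moments of $\xi_{k,n}$.

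### 3.1. Path decomposition

We use power series $R=\sum_{i,j\ge0}R_{ij}z^iw^j$ whose coefficients are real numbers or finite signed measures. All of them converge for $|z|,|w|<1$. For $k,m\in[1,\infty]$ put
$$
\|R\|:=\sum_{i,j}|R_{ij}|\,e^{-i/k-j/m},
$$
where $|\cdot|$ is absolute value or total variation. We write $\|R\|_E$ when the total variation is taken on a set $E$. The norm is submultiplicative for products and convolutions. It is also submultiplicative for compositions of kernels, provided one takes the supremum over starting points.

For finite $k$ and $m$ put
$$
\Sigma_{k,m}R:=\sum_{i\le k,\ j\le m}R_{ij},\qquad\text{so that}\qquad|\Sigma_{k,m}R|\le e^2\|R\| . \tag{3.1}
$$
This is the coefficient of $z^kw^m$ in $R/((1-z)(1-w))$.

Let $c(y):=z$ for $y<0$ and $c(y):=w$ for $y\ge0$. Put
$$
C_t:=\prod_{s=1}^tc(S_s),\qquad\zeta_t:=\sum_{s=1}^t1_{\{S_s>0\}}\delta_{S_s}.
$$
A hat indicates the corresponding object for the walk $\hat S$, an independent copy of $-S$.

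**Lemma 3.1.** *For every measurable $\Psi\ge0$ and all $z,w\in[0,1)$,*
$$
\sum_{k,m\ge0}z^kw^m\,\mathbb E\Psi(\xi_{k,k+m})=\sum_{s,t\ge0}\mathbb E\big[\hat C_sC_t\,\Psi(\hat\zeta_s+\zeta_t)\big].
$$

*Proof.* Fix $n=s+t$. The paths $(S_{s-i}-S_s)_{0\le i\le s}$ and $(S_{s+i}-S_s)_{0\le i\le t}$ are independent, and are distributed as $\hat S$ and $S$. Almost surely, $S_s=M_{k,n}$ if and only if the two paths together take $k$ negative and $n-k$ positive values. On this event the product of their weights is $z^kw^{n-k}$, and $\xi_{k,n}$ consists of their positive values. Sum over $s$, $k$ and $n$. ∎

For the walk started at $y$, define
$$
G(y,dy'):=\sum_{t\ge1}\mathbb E_y[C_{t-1};\,S_t\in dy'],\qquad h(y):=G(y,\mathbb R)=\sum_{t\ge0}\mathbb E_yC_t .
$$
Taking $\Psi=1$ in Lemma 3.1 gives
$$
h(0)\,\hat h(0)=\frac1{(1-z)(1-w)} . \tag{3.2}
$$

### 3.2. Wiener–Hopf factorization

Introduce the measures
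$$
\mu:=\sum_{t\ge1}\frac1t\Big(\sum_{i+j=t-1}z^iw^j\Big)F^{*t},\qquad
\ell:=(w-z)\mu=\sum_{t\ge1}\frac{w^t-z^t}{t}\,F^{*t}.
$$
Subscripts $+$ and $-$ denote restriction to $(0,\infty)$ and $(-\infty,0)$. With products, inverses and exponentials understood in the sense of convolution, put
$$
A:=e^{\ell_-},\qquad B:=e^{-\ell_+},\qquad
K:=\mu_-\sum_{j\ge0}\frac{\ell_-^{\,j}}{(j+1)!}+\mu_+\sum_{j\ge0}\frac{(-\ell_+)^j}{(j+1)!}.
$$
Then
$$
AB^{-1}=e^{\ell}=(\delta_0-zF)(\delta_0-wF)^{-1},\qquad (w-z)K=A-B . \tag{3.3}
$$

**Lemma 3.2.** *For $y\ge0$ and Borel $E\subset(0,\infty)$,*
$$
G(y,E)=\int_{[0,\infty)}K(dy'-y)\,B^{-1}(E-y'), \tag{3.4}
$$
$$
h(y)=h(0)\,\eta(y),\qquad\text{where }\ \eta(y):=A([-y,0]). \tag{3.5}
$$

*Proof.* By continuity we may assume $z\ne w$. Let a measure $\rho$ act on bounded functions by $(\rho f)(y)=\int f(y+x)\rho(dx)$. Let $\Pi_-$ and $\Pi_+$ be multiplication by the indicators of $(-\infty,0)$ and $[0,\infty)$.

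The measures $A^{\pm1}$ live on $(-\infty,0]$, and $B^{\pm1}$ live on $[0,\infty)$. Hence $\Pi_-A\Pi_+=0$ and $\Pi_+B\Pi_-=0$, which implies
$$
(\Pi_-A+\Pi_+B)(\Pi_-A^{-1}+\Pi_+B^{-1})=I .
$$
By (3.3),
$$
I-cF=\Pi_-(I-zF)+\Pi_+(I-wF)=(\Pi_-A+\Pi_+B)\,B^{-1}(I-wF).
$$
The operator $I-cF$ is invertible, and $G=F(I-cF)^{-1}$. Also $(w-z)F(I-wF)^{-1}=AB^{-1}-I$ by (3.3). Combining these facts gives
$$
(w-z)G=(A-B)(\Pi_-A^{-1}+\Pi_+B^{-1}). \tag{3.6}
$$
Since $\Pi_-A^{-1}1_E=0$, this proves (3.4).

Next apply (3.6) to the constant function $1$, and write $a=A(\mathbb R)$ and $b=B(\mathbb R)$. The last factor sends $1$ to $f=a^{-1}1_{(-\infty,0)}+b^{-1}1_{[0,\infty)}$. For $y\ge0$ we have
$$
Bf(y)=1,\qquad Af(y)=1+(b^{-1}-a^{-1})\,\eta(y).
$$
Thus $(w-z)h(y)=(b^{-1}-a^{-1})\eta(y)$. As $\eta(0)=1$, this proves (3.5). ∎

The factors $A$ and $B$ are close to the identity near the origin, uniformly in $k$ and $m$. This is what allows us to work at a fixed rank.

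**Corollary 3.3.** *Let $W=(0,x]$ and $0\le y\le x$. For all $k,m\in[1,\infty]$,*
$$
\|\eta(y)-1\|\le e^{\kappa(x)}-1,\qquad
\|G(y,\cdot)-\mu(\cdot-y)\|_W\le\big(e^{2\kappa(x)}-1\big)\,\|\mu\|_{[-x,x]} .
$$
*Moreover, the coefficients of $\eta(y)$ sum to $1$.*

*Proof.* By (2.1), $\|\ell\|_{[-x,x]}\le\kappa(x)$. For measures living on the same half-line, the restriction of a convolution to $[-x,x]$ involves only the restrictions of the factors. Therefore
$$
\|A-\delta_0\|_{[-x,0]}\le e^{\kappa(x)}-1,\qquad\|B^{-1}-\delta_0\|_{[0,x]}\le e^{\kappa(x)}-1,
$$
$$
\|K-\mu\|_{[-x,x]}\le\big(e^{\kappa(x)}-1\big)\|\mu\|_{[-x,x]}.
$$
For $E\subset W$, only $y'\in[0,x]$ contributes to (3.4). Replacing $K$ by $\mu$ and $B^{-1}$ by $\delta_0$ in (3.4) gives $\mu(E-y)$, and both bounds follow. Finally, the restriction of $\ell$ to $[-x,x]$ has absolutely summable coefficients and vanishes at $z=w=1$. This gives the last assertion. ∎

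### 3.3. The moment formula

Put $\Gamma_0:=1$, and for $q\ge1$ define a measure on $(0,\infty)^q$ by
$$
\Gamma_q(dy_1\cdots dy_q):=wG(0,dy_1)\;wG(y_1,dy_2)\cdots wG(y_{q-1},dy_q)\;\eta(y_q).
$$
Let $R_p:=\sum_{q=0}^p\hat\Gamma_q\otimes\Gamma_{p-q}$. Write $\operatorname{Sym}$ for the sum over all $p!$ permutations of the coordinates.

**Theorem 3.4.** *For every atomless $F$ and all $k,m\ge0$, the $p$th factorial moment measure of $\xi_{k,k+m}$ is $\operatorname{Sym}\Sigma_{k,m}R_p$.*

*Proof.* Apply Lemma 3.1 with $\Psi$ counting ordered $p$-tuples of distinct points in a given set. In each tuple, some number $q$ of the points come from $\hat S$ and the other $p-q$ come from $S$. List each group in order of time; the operator $\operatorname{Sym}$ accounts for this choice.

By the Markov property and (3.5), on $(0,\infty)^q$ we have
$$
\sum_{t\ge0}\mathbb E\Big[C_t\sum_{1\le t_1<\dots<t_q\le t}\delta_{(S_{t_1},\dots,S_{t_q})}\Big]
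=wG(0,dy_1)\cdots wG(y_{q-1},dy_q)\,h(y_q)=h(0)\,\Gamma_q .
$$
The same holds for $\hat S$. So the generating function of the factorial moment measures is $h(0)\hat h(0)\operatorname{Sym}R_p$. Now use (3.2) and compare coefficients. ∎

## 4. Gaps of transient and recurrent walks

We prove the two parts of Theorem 1.2 in Sections 4.1 and 4.2. Section 4.3 shows that the smoothness assumption cannot be dropped.

### 4.1. Transient walks

*Proof of Theorem 1.2 (1).* Fix $W=(0,x]$, and use the norm with $k=m=\infty$. The coefficients of $G$ are nonnegative, so for $0\le y\le x$,
$$
\|G(y,\cdot)\|_W=\sum_{t\ge1}\mathbb P_y(S_t\in W)\le U:=\sum_{t\ge1}\mathbb P(|S_t|\le x)<\infty .
$$
By Corollary 3.3, $\|R_p\|_{W^p}\le(p+1)U^pe^{2\kappa(x)}$. Hence, as $k,m\to\infty$, the partial sums $\Sigma_{k,m}R_p$ converge in total variation on $W^p$ to the value of $R_p$ at $z=w=1$.

At that point $\eta=1$ and $G$ is the ordinary Green kernel. By the Markov property, the limit of $\operatorname{Sym}\Sigma_{k,m}R_p$ is therefore the factorial moment measure of $\sum_i\delta_{y_i}$. Theorem 3.4 and Lemma 2.2 show that $\xi_{k,n}$ converges to $\sum_i\delta_{y_i}$ in total variation on $W$.

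At least one of $S$ and $\hat S$ is unbounded above, so $y_r<\infty$ a.s. Letting $x\to\infty$ completes the proof. ∎

### 4.2. Recurrent walks

Assume that $S$ is recurrent and $F$ is spread out. We identify the measure (1.4) with the series $\nu=\sum\nu\{(i,j)\}z^iw^j$, so that $\nu_p(k,m)=\Sigma_{k,m}\nu^p$.

All norms are now taken with the current values of $k$ and $m$. Put $g:=\|\nu\|$. Since $\sum_tu_t=\infty$, we have $g\to\infty$ as $k,m\to\infty$. Fix $L>0$ and set
$$
x:=L/g,\qquad W:=(0,x].
$$
The first lemma says that the Green kernel is flat on this small window.

**Lemma 4.1.** *As $k,m\to\infty$, uniformly in $y\in[0,x]$,*
$$
\|wG(y,\cdot)-\nu\,\mathrm{Leb}\|_W\to0,\qquad\|\eta(y)-1\|\to0 .
$$
*The same holds for $\hat G$ and $\hat\eta$, with the same $\nu$.*

*Proof.* For $i\ge0$, $j\ge1$ and $t=i+j$, the coefficient of $z^iw^j$ in $w\mu-\nu\,\mathrm{Leb}$ is $(F^{*t}-u_t\mathrm{Leb})/t$. There are $t$ such pairs $(i,j)$ for each $t$. So for any $\delta>0$ and any integer $t_0$, Lemma 2.1 gives
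$$
\|w\mu-\nu\,\mathrm{Leb}\|_{[-x,x]}\le\sum_{t\le t_0}\big(\mathbb P(|S_t|\le x)+2x\big)+\delta xg+C\sum_{t>t_0}e^{-ct}.
$$
Here $xg=L$ and $x\to0$. Let $k,m\to\infty$, then $t_0\to\infty$, and then $\delta\to0$. The left side tends to zero.

In particular $\|\mu\|_{[-x,x]}$ stays bounded. Since $\kappa(x)\to0$, Corollary 3.3 gives the result for $G$ and $\eta$. The measure $\hat\mu$ is the reflection of $\mu$, so the argument also applies to $\hat G$ and $\hat\eta$. ∎

The second lemma shows that the gaps are no larger than order $1/g$.

**Lemma 4.2.** $\displaystyle\limsup_{k,m\to\infty}\mathbb P(\xi_{k,n}(W)=0)\le\frac2{1+L}$.

*Proof.* Let $T:=\inf\{t\ge1:S_t\in W\}$, which is finite a.s. Put $H(dy):=\mathbb E[C_T;\,S_T\in dy]$ and $\theta:=H(W)$. Then $\theta$ is the probability generating function of the pair $(I,J)$, where $I$ and $J$ count the negative and the positive values among $S_1,\dots,S_T$.

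By the strong Markov property and (3.5),
$$
\sum_{t\ge0}\mathbb E[C_t;\,T>t]=h(0)\Big(1-\int_WH(dy)\,\eta(y)\Big).
$$
By Lemma 4.1, the integral differs from $\theta$ by $o(1)$ in norm. Lemma 3.1, together with (3.1) and (3.2), now gives
$$
\mathbb P(\xi_{k,n}(W)=0)=\Sigma_{k,m}\big[(1-\theta)(1-\hat\theta)\big]+o(1).
$$
Both $\theta$ and $\hat\theta$ generate probability laws on the quadrant, so $\Sigma_{k,m}(\theta\hat\theta)\le\Sigma_{k,m}\hat\theta$. The main term is therefore at most
$$
1-\Sigma_{k,m}\theta=\mathbb P(I>k\text{ or }J>m)\le\frac{1-\mathbb Ee^{-I/k-J/m}}{1-e^{-1}}\le2(1-\|\theta\|).
$$

A second use of the strong Markov property gives
$$
wG(0,W)=\int_WH(dy)\,\big(1+wG(y,W)\big).
$$
Evaluate this at $z=e^{-1/k}$ and $w=e^{-1/m}$. By Lemma 4.1 we obtain $L+o(1)=\|\theta\|\,(1+L+o(1))$. Hence $1-\|\theta\|\to1/(1+L)$. ∎

*Proof of Theorem 1.2 (2).* Since $0\le\nu_p\le\nu_1^p$, a diagonal argument provides the subsequences. Consider a sequence along which all the limits $\rho_p$ exist. By (3.1) we have $\nu_1\le e^2g$, so after passing to a further subsequence we may assume that $\nu_1/g\to\omega\in[0,e^2]$. The limit found below will not depend on this choice.

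Put $\gamma_p:=(p+1)!\,\rho_p\,\omega^p$. Let $\xi'$ be the point process $\xi_{k,n}$ with all its points multiplied by $g$.

**Step 1: factorial moments.** The series $\nu\,\mathrm{Leb}$ has norm $L$ on $W$. Replace the factors of $R_p$ one at a time, using Lemma 4.1. This gives
$$
\big\|R_p-(p+1)\,\nu^p\,\mathrm{Leb}^{\otimes p}\big\|_{W^p}\to0 .
$$
For all large $k$ and $m$, Lemma 4.1 also gives $\|R_p\|_{W^p}\le4(p+1)(L+1)^p$ simultaneously for all $p$.

By Theorem 3.4 and (3.1), the $p$th factorial moment measure of $\xi'$ on $(0,L]$ converges in total variation to $\gamma_p\,\mathrm{Leb}^{\otimes p}$. Its mass is at most $4e^2(p+1)!\,(L+1)^p$.

**Step 2: the random intensity.** Step 1 holds for every fixed $L$. If $L$ tends to infinity slowly enough along the sequence, then $\mathbb E\big(\xi'(0,L]/L\big)^p\to\gamma_p$ for all $p$. So the $\gamma_p$ are the moments of a random variable $\Lambda'\ge0$. They determine its law, because $\gamma_p\le(p+1)!\,\omega^p$.

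The Poisson process with random constant intensity $\Lambda'$ has factorial moment measures $\gamma_p\mathrm{Leb}^{\otimes p}$. By Lemma 2.2, $\xi'$ converges to this process in total variation on each interval $(0,L]$.

**Step 3: the gaps.** By Lemma 4.2, $\mathbb Ee^{-L\Lambda'}\le2/(1+L)$ for all $L$. Hence $\Lambda'>0$ a.s., and in particular $\omega>0$. The limit process has infinitely many points, and its first $r$ spacings are distributed as $\boldsymbol\varepsilon/\Lambda'$. Letting $L\to\infty$ gives $g\,\mathbf D_{k,n}\xrightarrow{TV}\boldsymbol\varepsilon/\Lambda'$.

The limit has a density, and dilations act continuously on $L^1$. Therefore $\nu_1\mathbf D_{k,n}\xrightarrow{TV}\boldsymbol\varepsilon/\Lambda$ with $\Lambda=\Lambda'/\omega$. The moments of $\Lambda$ are $(p+1)!\,\rho_p$, whatever the value of $\omega$.

Finally, dividing $\boldsymbol\varepsilon/\Lambda$ by the sum of its coordinates gives the uniform law on the simplex. This law is the same for every subsequence, which proves the last assertion. ∎

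### 4.3. Breakdown for singular steps

Let $d_j:=2^{-10^j}$ and $X:=\sum_{j\ge1}\pm d_j$, with independent fair signs. The law of $X$ is bounded, symmetric and atomless.

Take $k=d_j^{-3}$ and $n=d_j^{-4}$. Each step lies within $2d_j^{10}$ of the lattice $d_j\mathbb Z$, so each of $S_0,\dots,S_n$ lies within $2d_j^6$ of it. Every gap is therefore at most $4d_j^6$ or at least $d_j/2$. It follows that
$$
\sqrt k\,D_{k+1,n}\notin\big(4d_j^{9/2},\ \tfrac12d_j^{-1/2}\big)\quad\text{a.s.}
$$
These intervals exhaust $(0,\infty)$ as $j\to\infty$. So the conclusion of Theorem 1.1 fails for this walk, even in the sense of weak convergence.

## 5. The limit laws

In Section 5.1 we prove Theorem 1.3. In Section 5.2 we specialize to steps of finite variance and prove Theorem 1.1.

### 5.1. Regular variation

Put $v_i:=\sum_{t>i}u_t/t$. This nonincreasing sequence is the first marginal of $\nu$, and $V(k)=v_0+\dots+v_k$. Summing (1.4) gives
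$$
\nu_1(k,m)=\sum_{i=0}^k(v_i-v_{i+m})=V(k)+V(m-1)-V(k+m). \tag{5.1}
$$
Let $V_p(k):=\nu^{*p}([0,k]\times[0,\infty))$, which is the increasing limit of $\nu_p(k,m)$ as $m\to\infty$. We extend $V$ and $V_p$ to real arguments by taking integer parts.

*Proof of Theorem 1.3.* **(ii) implies (1.6) and (i).** The function $V$ is nondecreasing, and $u_t=O(t^{-1/2})$ gives $V(k)=O(\sqrt k)$. Hence $0\le\beta\le\frac12$. By (5.1), for $s,t>0$,
$$
\frac{\nu([0,sk]\times[0,tk])}{V(k)}\to s^\beta+t^\beta-(s+t)^\beta=\pi_\beta([0,s]\times[0,t]).
$$
So the rescaled measures converge vaguely on $[0,\infty)^2$ to $\pi_\beta$, and their convolution powers converge to $\pi_\beta^{*p}$. For finite $b$ this gives
$$
\frac{\nu_p(k,m)}{V(k)^p}\to\pi_\beta^{*p}([0,1]\times[0,b]). \tag{5.2}
$$

Suppose now that $b=\infty$. The same argument applied to the first marginal gives $V_p(k)/V(k)^p\to\Gamma(1+\beta)^p/\Gamma(1+p\beta)$, and this limit is the right side of (5.2). Put $m':=\lfloor m/p\rfloor$. If $p$ integers sum to more than $m$, one of them exceeds $m'$. Therefore
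$$
0\le V_p(k)-\nu_p(k,m)\le p\,V(k)^{p-1}(k+1)\,v_{m'}\le p\,V(k)^{p-1}\,\frac{k+1}{m'+1}\,V(m').
$$
This is $o(V(k)^p)$ by Potter's bounds [2, Theorem 1.5.6], because $m'/k\to\infty$ and $\beta<1$. So (5.2) holds in this case too.

Theorem 1.2 (2) now gives (1.6). The case $b=\infty$ holds along every sequence with $m/k\to\infty$, and total variation distance is lower semicontinuous under weak convergence. By (1.1), the convergence therefore passes to $(D_{k+1},\dots,D_{k+r})$. This proves (i) with $c_k=V(k)$.

**(i) implies (ii).** Let $\mathcal D$ be the limit in (i). By (1.1) we can choose $m=m(k)$ so large that $c_kD_{k+1,k+m}$ also converges to $\mathcal D$, and that $\nu_p(k,m)\sim V_p(k)$ for every $p$.

By Theorem 1.2 (2), every subsequence has a further subsequence along which $V(k)D_{k+1,k+m}$ converges to some $\varepsilon_1/\Lambda$, with $0<\Lambda<\infty$ a.s. and $\mathbb E\Lambda=2$. Since $\mathcal D$ is finite and not identically zero, we may also assume that $c_k/V(k)\to c\in(0,\infty)$. Then
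$$
\mathbb P(\mathcal D>y)=\mathbb Ee^{-y\Lambda/c}\qquad\text{for }y>0 .
$$
This determines the law of $\Lambda/c$, and the condition $\mathbb E\Lambda=2$ then determines $c$. So the law of $\Lambda$ is the same for all subsequences. Consequently
$$
V_p(k)\sim\rho_p\,V(k)^p\qquad\text{for all }p,\ \text{ with }\rho_p>0. \tag{5.3}
$$

The remaining argument follows Darling and Kac [4]. Let $\tau$ be standard exponential, and put $\tilde V(\lambda):=\sum_iv_ie^{-\lambda i}$. Then $\tilde V(\lambda)^p=\mathbb EV_p(\tau/\lambda)$. Since $V(k)\to\infty$, (5.3) shows that the variables
$$
Z_\lambda:=V(\tau/\lambda)/\tilde V(\lambda)
$$
satisfy $\mathbb EZ_\lambda^p\to1/\rho_p$ as $\lambda\downarrow0$.

The monotonicity of $v$ gives $V(t/\lambda)\le(1+t)V(1/\lambda)$, and clearly $V(1/\lambda)\le e\tilde V(\lambda)$. Thus $Z_\lambda\le e(1+\tau)$. The limiting moments therefore determine a law, and $Z_\lambda$ converges to this law, which has mean $1$.

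Each $Z_\lambda$ is a nondecreasing function of $\tau$, so convergence of quantiles gives $V(t/\lambda)/\tilde V(\lambda)\to\phi(t)$ for all but countably many $t$. Here $\phi$ is finite, nondecreasing and not identically zero. It follows that $V(sy)/V(y)$ has a finite positive limit as $y\to\infty$, for all $s$ in a set of positive measure. By [2, Theorem 1.4.1], $V$ is regularly varying. ∎

For the second row of Table 1, (2.2) and Karamata's theorem give $v_i\sim\alpha f(0)/a_i$ and $V(k)\sim(\alpha/\beta)f(0)\,k/a_k$. For standard Cauchy steps, $u_t\sim1/(\pi t)$ and $V(k)\sim\pi^{-1}\log k$. In that case $\beta=0$, and $\Lambda_{0,b}$ has the gamma law of shape $2$ for every $b$. Thus every $\beta\in[0,\frac12]$ occurs.

### 5.2. Steps of finite variance

*Proof of Theorem 1.1.* Replacing $S$ by $-S$ reverses the order statistics, and the proposed limit is exchangeable and symmetric under $a\mapsto1-a$. So we may assume that $a<1$.

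The walk is recurrent, and (2.2) gives $V(k)\sim4\sqrt k/(\sigma\sqrt{2\pi})$. Let $\pi:=4(2\pi)^{-1/2}\pi_{1/2}$; to avoid a clash with the constant we denote this measure by $\varpi$. Its density is $(2\pi)^{-1/2}(s+t)^{-3/2}$. Theorem 1.3 and the scaling property of $\varpi$ give
$$
\frac1\sigma\sqrt{\frac{km}n}\;\mathbf D_{k,n}\xrightarrow{TV}\frac{\boldsymbol\varepsilon}{\Lambda},\qquad
\mathbb E\Lambda^p=(p+1)!\;\varpi^{*p}\Big(\Big[0,\frac1{1-a}\Big]\times\Big[0,\frac1a\Big]\Big). \tag{5.4}
$$
It remains to identify these moments.

For $\lambda,\lambda'>0$ put $q:=\sqrt{2\lambda}+\sqrt{2\lambda'}$. Then
$$
\iint e^{-\lambda s-\lambda't}\,\varpi(ds\,dt)=\frac1{\sqrt{2\pi}}\int_0^\infty\frac{e^{-\lambda'u}-e^{-\lambda u}}{\lambda-\lambda'}\,\frac{du}{u^{3/2}}=\frac2q . \tag{5.5}
$$
Let $Q_{s,t}(y):=4\bar\Phi(y/\sqrt s)\,\bar\Phi(y/\sqrt t)$ for $y\ge0$. This function is convex and decreases from $1$ to $0$. So $yQ''_{s,t}(y)$ is the density of a random variable $Y_{s,t}$. For $p\ge1$, integration by parts gives
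$$
\mathbb EY_{s,t}^p=(p+1)\,p\int_0^\infty y^{p-1}Q_{s,t}(y)\,dy .
$$
We also have $\int_0^\infty\lambda e^{-\lambda s}\,2\bar\Phi(y/\sqrt s)\,ds=e^{-y\sqrt{2\lambda}}$. Therefore
$$
\iint\lambda\lambda'e^{-\lambda s-\lambda't}\;\mathbb E(2Y_{s,t})^p\,ds\,dt=(p+1)!\,(2/q)^p .
$$
By (5.5), the function $(p+1)!\,\varpi^{*p}([0,s]\times[0,t])$ has the same transform. Both functions are continuous in $(s,t)$, so they coincide. By monotone convergence they also coincide for $t=\infty$.

Taking $s=1/(1-a)$ and $t=1/a$ shows that $\Lambda$ in (5.4) is distributed as $2Y_a$. For $a=0$ the density (1.3) equals $\sqrt{2/\pi}\,y^2e^{-y^2/2}$, which is the density of $\chi_3$. The assertion about $D_k$ follows from the last statement of Theorem 1.3. ∎

**Remark 5.1.** Wendel's identity [17] states that $M_{k,n}$ is distributed as the maximum of a $k$-step walk plus the minimum of an independent $(n-k)$-step walk. Together with Kac's formula for the expected maximum, it gives
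$$
\mathbb ED_{k+1,n}=\frac{\mathbb ES_{k+1}^+}{k+1}+\frac{\mathbb ES_m^-}{m}\sim\frac{\sigma}{\sqrt{2\pi}}\Big(\frac1{\sqrt k}+\frac1{\sqrt m}\Big).
$$
From (1.3) we compute $\mathbb E[\varepsilon_1/(2Y_a)]=(\sqrt a+\sqrt{1-a})/\sqrt{2\pi}$. The two expressions agree after rescaling, so the means also converge in Theorem 1.1.
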